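\documentclass[paper=a4]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{constr}{Construction}
\renewcommand{\theconstr}{\Alph{constr}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\D}{\mathbb D}
\newcommand{\DC}{\mathbb D_{\mathbb C}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PS}{\mathbb P}
\newcommand{\eps}{\epsilon}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Rational and Elliptic Motions of Closed 6R-Chains with Nonzero Offsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

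\begin{document}
\maketitle

\begin{abstract}
  We prove that a mobile closed 6R-chain with nonzero offsets comes from
  two factorizations of a motion polynomial of degree at most nine, or is
  line symmetric, or is obtained by one of two new constructions on
  elliptic curves. There is one possible exception, a motion of genus two.
  It requires all three pairs of opposite offsets to agree up to sign. If
  none of the three pairs agrees, then factorization, in degree at most
  six, is the only source of mobility.
\end{abstract}

\section{Introduction}

A closed chain of six revolute joints is in general rigid. The problem of
finding all exceptions goes back to the nineteenth century and is still
open \cite{survey,huczala}, whereas chains with four and five joints were
classified by Delassus \cite{delassus} and Karger \cite{karger}. Hegedüs,
Schicho and Schröcker \cite{hss} showed that factoring a polynomial over
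the dual quaternions in two ways produces mobile 6R-chains, among them
chains with no visible relation between their Denavit-Hartenberg
parameters. This paper starts from the converse question: which mobile
6R-chains are \emph{not} explained by factorization?

The main tool for such questions has been the theory of bonds
\cite{bonds}. It was used in \cite{bonds2} to show that the configuration
curve has genus at most five and to classify the chains of genus four and
five. Li and Schicho derived necessary conditions for mobility from their
quad polynomials \cite{quad} and classified the angle-symmetric chains
\cite{angle}. Chains with two degrees of freedom are classified in
\cite{gls}. These results leave open the motions of low genus, which
include most of the classical examples.

We treat all chains whose six offsets are nonzero, with no assumption on
symmetry or genus (Theorem~\ref{thm:main}). After bounding the degrees of
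the joints (Section~\ref{sec:degrees}), we attach to each pair of opposite
joints a $2$-torsion point in the Jacobian of the configuration curve. The
three points add up to zero. Together with the reality of the motion, this
leaves very few possibilities (Section~\ref{sec:genus}). Rational motions
are given by factorization (Section~\ref{sec:rational}). Elliptic motions
are classified completely (Section~\ref{sec:elliptic}): besides Bricard's
line symmetric chains there are two constructions. They yield families
that we have not found in the literature (Section~\ref{sec:new}).

This falls short of a classification of all mobile 6R-chains in three
respects. We do not treat zero offsets or parallel neighbouring axes. We
describe the rational motions by factorizations, without sorting them into
irreducible families. Finally, we do not decide whether the case of genus
two in Theorem~\ref{thm:main} occurs.

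\section{Preliminaries}

Let $\D=\R+\eps\R$ with $\eps^2=0$, and let $\DC$ be its
complexification. We write $x=x^0+\eps x^1$ for the primal and dual parts
and call $x$ \emph{$\eps$-free} if $x^1=0$. A bar denotes complex
conjugation. Dual quaternions are the matrices
\[
  \langle x,y\rangle=\begin{pmatrix}x&y\\-\bar y&\bar x\end{pmatrix},
  \qquad x,y\in\DC .
\]
Rows and columns are indexed by signs $\mu,\nu\in\{+,-\}$. The norm is the
determinant, and dual quaternions of nonzero real norm represent Euclidean
displacements. We put $I=\langle\ii,0\rangle$, $J=\langle0,-1\rangle$ and
$W(w)=\operatorname{diag}(w,w^{-1})$.

A \emph{motion polynomial} is a polynomial with dual quaternion
coefficients whose norm is a nonzero real polynomial. We use the following
theorem of \cite{hss}: if the norm of a monic motion polynomial is a
product of distinct irreducible quadratic polynomials, then to each
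ordering of them there corresponds exactly one factorization into linear
rotation polynomials.

Consider a closed 6R-chain with oriented axes, indexed modulo six, such
that no two neighbours are parallel. Let $\alpha_i\in(0,\pi)$ and
$a_i\in\R$ be the angle and the signed distance between the axes $i$ and
$i+1$. The \emph{offset} $s_i$ is the signed distance between the feet of
the two common normals on axis $i$. We abbreviate
\[
  c_i=\cos\alpha_i,\qquad \sigma_i=\sin\alpha_i,\qquad
  b_i=a_i/\sigma_i,\qquad f_i=b_ic_i .
\]
For the joint angle $\theta_i$ put $z_i=w_i^2=\exp(\ii\theta_i)$. With the
customary factor $\frac12$ absorbed into $\eps$, let
\[
  Z_i=W(w_i)(1+\eps s_iI),\qquad
  G_i=\bigl(\cos\tfrac{\alpha_i}2+J\sin\tfrac{\alpha_i}2\bigr)(1+\eps a_iJ)
     =:C_i+S_iJ .
\]
The numbers $C_i,S_i\in\D$ have positive primal parts. The closure
equation is
\begin{equation}\label{eq:closure}
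  Z_1G_1Z_2G_2\cdots Z_6G_6=\pm1 .
\end{equation}
Reversing the orientation of axis $i$ replaces $z_i$ by $\pm z_i^{-1}$ and
$s_i$ by $-s_i$. The chain is \emph{line symmetric} if, for suitable
orientations, $(\alpha_i,a_i,s_i)=(\alpha_{i+3},a_{i+3},s_{i+3})$ for all
$i$. This is Bricard's well-known family \cite{bricard27}.

A \emph{motion} is an irreducible algebraic curve of solutions
$(z_1,\dots,z_6)\in(\C^*)^6$ of \eqref{eq:closure} on which no $z_i$ is
constant, and which has infinitely many real points, that is, points with
all $|z_i|=1$. Let $\Gamma$ be its closure in $(\PS^1)^6$, let $C$ be the
normalization of $\Gamma$, and let $g$ be the genus of $C$. Then $C$ is a
real curve with real points, and $\bar z_i=z_i^{-1}$. We denote by $k_i$
the degree of the function $z_i$ on $C$.

\begin{thm}\label{thm:main}
  For every motion of a closed 6R-chain with nonzero offsets we have
  $k_i=k_{i+3}\le3$, and one of the following holds.
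  \begin{enumerate}
  \item[(a)] $g=0$, and the chain is obtained from two factorizations of a
    motion polynomial of degree $k_1+k_2+k_3\le9$.
  \item[(b)] $g=1$, all $k_i$ equal two, and $|s_i|=|s_{i+3}|$ for some
    $i$. The chain is line symmetric or is obtained by
    Construction~\ref{con:A} or~\ref{con:B} of
    Section~\ref{sec:elliptic}.
  \item[(c)] $g=2$, all $k_i$ equal three, and $|s_i|=|s_{i+3}|$ for all
    $i$.
  \end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
  Suppose that a closed 6R-chain with nonzero offsets has a motion. If
  $|s_i|\ne|s_{i+3}|$ for some $i$, then the chain comes from
  factorization or from Construction~\ref{con:A} or~\ref{con:B}. If
  $|s_i|\ne|s_{i+3}|$ for all $i$, then it comes from the factorization of
  a motion polynomial of degree at most six.
\end{cor}

The proofs occupy Sections~\ref{sec:degrees} to~\ref{sec:elliptic}.
Whenever we analyse a given motion, the offsets are assumed to be nonzero.

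\section{The degrees of the joints}\label{sec:degrees}

The degree bounds in this section are in substance known from bond theory
\cite{bonds,bonds2,quad}. In particular, the quadratic polynomial in
Lemma~\ref{lem:quad} is a quad polynomial of Li and Schicho. We give
direct proofs because we need the statements with multiplicities. Cutting
the loop in two and passing to linear spans is familiar from inverse
kinematics \cite{hps}.

\subsection{Two joints as a linear map}

Put
\[
  M=G_1Z_2G_2Z_3G_3=X+\eps Y,\qquad
  N=(G_4Z_5G_5Z_6G_6)^{-1}=X'+\eps Y' .
\]
The closure equation becomes $N=\pm Z_1MZ_4$, that is,
\begin{equation}\label{eq:entries}
  N_{\mu\nu}=\pm w_1^\mu w_4^\nu\bigl(1+\ii\eps(\mu s_1+\nu s_4)\bigr)M_{\mu\nu}.
\end{equation}
The matrix $M$ is linear in the four monomials $x_{\mu\nu}=w_2^\mu w_3^\nu$:
\begin{equation}\label{eq:linear}
  M=G_1(1+\eps s_2I)
  \begin{pmatrix}C_2x_{++}&-S_2x_{+-}\\S_2x_{-+}&C_2x_{--}\end{pmatrix}
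  (1+\eps s_3I)G_3 .
\end{equation}
We use this formula for arbitrary $x\in\C^4$. Then $x\mapsto X$ is a
linear isomorphism, and
\begin{equation}\label{eq:det}
  \det M=C_2^2\,x_{++}x_{--}+S_2^2\,x_{+-}x_{-+} .
\end{equation}
The pairs $(z_2,z_3)\in\PS^1\times\PS^1$ form the quadric
$\Sigma\subset\PS^3$ with equation $x_{++}x_{--}-x_{+-}x_{-+}=0$. The dual
part of \eqref{eq:det} is $-a_2\sigma_2$ times the left side of this
equation.

Let $g_i=G_i^0$, $h_2=g_1Ig_1^{-1}$ and $h_3=g_3^{-1}Ig_3$. The identity
$a_2Jg_2=f_2g_2+b_2Ig_2I$ gives
\[
  Y=(a_1J+s_2h_2)X+X(s_3h_3+a_3J)+f_2X+b_2h_2Xh_3 .
\]
In entries,
\begin{equation}\label{eq:Y}
  Y_{\mu\nu}=d_{\mu\nu}X_{\mu\nu}+p_{\mu\nu}X_{-\mu,\nu}
   +r_{\mu\nu}X_{\mu,-\nu}+qX_{-\mu,-\nu},
\end{equation}
where
\begin{align*}
  d_{\mu\nu}&=f_2+\ii\mu s_2c_1+\ii\nu s_3c_3-\mu\nu b_2c_1c_3,&
  q&=b_2\sigma_1\sigma_3,\\
  p_{\mu\nu}&=\sigma_1(\ii s_2-\mu b_1-\nu b_2c_3),&
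  r_{\mu\nu}&=-\sigma_3(\ii s_3-\nu b_3-\mu b_2c_1).
\end{align*}
The matrix $N$ is obtained from $M$ by replacing
$\alpha_1,\alpha_2,\alpha_3,a_1,a_2,a_3,s_2,s_3,\theta_2,\theta_3$ by the
negatives of
$\alpha_6,\alpha_5,\alpha_4,a_6,a_5,a_4,s_6,s_5,\theta_6,\theta_5$. Hence
the next two lemmas hold for $N$ as well.

\begin{lem}\label{lem:rows}
  \begin{enumerate}
  \item[(i)] For $x\ne0$, no row and no column of $M$ vanishes. In
    particular, each entry is a surjective linear map $\C^4\to\DC$.
  \item[(ii)] On each of the lines $z_2=0$ and $z_2=\infty$ of $\Sigma$,
    the first row of $M$ is a constant multiple of the second. The two
    constants are units with different primal parts. The same holds for
    $z_3$ and the columns. No entry of $M$ vanishes at any point of these
    four lines.
  \end{enumerate}
\end{lem}

\begin{proof}
  (i) If row $\mu$ vanishes, then \eqref{eq:Y} gives two homogeneous
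  linear equations for the other row of $X$. Their determinant is
  \[
    p_{\mu+}p_{\mu-}-q^2=\sigma_1^2\bigl((\ii s_2-\mu b_1)^2-b_2^2\bigr),
  \]
  which is nonzero because $s_2\ne0$. For a column the determinant is
  $\sigma_3^2((\ii s_3-\nu b_3)^2-b_2^2)$.

  (ii) On these lines one row of the middle matrix in \eqref{eq:linear}
  vanishes, so the constants are $-S_1/C_1$ and $C_1/S_1$. A vanishing
  entry would give a vanishing column. The argument for $z_3$ is the same.
\end{proof}

\begin{lem}\label{lem:quad}
  The line $M_{\mu\nu}=0$ meets $\Sigma$ in a scheme $B$ of length two, on
  which neither $z_2$ nor $z_3$ is constant. Each of the functions
  \[
    \phi=Y_{\mu,-\nu}/X_{\mu,-\nu},\qquad \psi=Y_{-\mu,\nu}/X_{-\mu,\nu}
  \]
  identifies $B$ with the zero scheme of a monic quadratic polynomial
  whose roots have a real sum.
\end{lem}

\begin{proof}
  Every ruling of $\Sigma$ meets one of the four lines of
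  Lemma~\ref{lem:rows}(ii), so our line is not a ruling. Hence $B$ has
  length two and lies on no ruling, which proves the first claim. By
  Lemma~\ref{lem:rows}(i), both $\phi$ and $\psi$ are projective
  coordinates on the line. On $B$ we have
  $M_{\mu,-\nu}M_{-\mu,\nu}=\pm\det M=\pm x_{++}x_{--}$, which is
  $\eps$-free and nonzero. Thus $\phi$ and $\psi$ are finite on $B$ and
  satisfy $\psi=-\phi$ there.

  Suppose that $b_2\ne0$. On the line we eliminate $X_{-\mu,-\nu}$ by
  means of $Y_{\mu\nu}=0$. Then $(Y_{\mu,-\nu},Y_{-\mu,\nu})$ is obtained
  from $(X_{\mu,-\nu},X_{-\mu,\nu})$ by a constant matrix $K$ with
  \[
    K_{11}=d_{\mu,-\nu}-p_{\mu,-\nu}r_{\mu\nu}/q,\qquad
    K_{22}=d_{-\mu,\nu}-r_{-\mu,\nu}p_{\mu\nu}/q .
  \]
  These two numbers equal
  $f_2+(\ii s_2-\mu b_1)(\ii s_3-\nu b_3)/b_2\pm(f_1-f_3)$. The equation
  of $B$ is $(\phi-K_{11})(\phi+K_{22})+K_{12}K_{21}=0$, so its roots have
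  the sum $2(f_1-f_3)$. Since $B$ depends continuously on $b_2$, this
  remains true for $b_2=0$.
\end{proof}

\subsection{Zeros and poles}

We now fix a motion. The following statements are invariant under cyclic
shifts of the indices.

\begin{lem}\label{lem:order}
  At every point of $C$ we have $|\ord z_1|=|\ord z_4|$. At a zero or pole
  of $z_2$ or $z_3$, both orders are zero, and the four entries of $X$
  have the same finite order.
\end{lem}

\begin{proof}
  The $w_i$ have half-integer orders. By the order of a dual function we
  mean the smaller of the orders of its two parts. Let $o$ and $o'$ be the
  least orders of the entries of $M$ and $N$, and put
  $m_{\mu\nu}=\ord M_{\mu\nu}-o$ and $n_{\mu\nu}=\ord N_{\mu\nu}-o'$. Then
  $m_{\mu\nu}>0$ means that $M_{\mu\nu}$ vanishes at the corresponding
  point of $\Sigma$. By Lemma~\ref{lem:rows}(i), neither of the
  nonnegative matrices $m$, $n$ has a positive row or column. By
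  \eqref{eq:entries},
  \[
    n_{\mu\nu}-m_{\mu\nu}=\tfrac12(\mu\ord z_1+\nu\ord z_4)+o-o' .
  \]
  Put $h=\frac12\bigl||\ord z_1|-|\ord z_4|\bigr|$. The first term on the
  right is at least $h$ along some row or column, and at most $-h$ along
  another. Hence $h+o-o'\le0\le-h+o-o'$, which gives $h=0$ and $o=o'$.

  If $\ord z_1\ne0$, then some $m_{\mu\nu}$ is positive. By
  Lemma~\ref{lem:rows}(ii), this cannot happen at a zero or pole of $z_2$
  or $z_3$. A zero or pole of $z_2$ is also a zero or pole of $z_5$. There
  the rows of $M$ are proportional by a unit, and so are the columns of
  $N$. As $w_1,w_4$ are finite and nonzero, the same holds for the columns
  of $M$. This proves the last claim for $z_2$, and the case of $z_3$ is
  symmetric.
\end{proof}

For $i=1,2,3$ we can therefore write
\begin{equation}\label{eq:div}
  \dv z_i=(A_i-\bar A_i)+(B_i-\bar B_i),\qquad
  \dv z_{i+3}=(A_i-\bar A_i)-(B_i-\bar B_i),
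\end{equation}
where the twelve divisors $A_i,\bar A_i,B_i,\bar B_i$ are effective and
have pairwise disjoint supports. We call $(\deg A_i,\deg B_i)$ the
\emph{type} of the $i$-th pair of opposite joints. Its entries add up to
$k_i=k_{i+3}$, and they are interchanged when axis $i+3$ is reversed.

\begin{lem}\label{lem:two}
  Both entries of the type of the first pair are at most two. If
  $\deg A_1=2$ then $s_1=s_4$, and if $\deg B_1=2$ then $s_1=-s_4$. In
  these cases the corresponding part of the scheme $\Gamma\cap\{z_1=0\}$
  has length two, and none of $z_2,z_3,z_5,z_6$ is constant on it.
\end{lem}

\begin{proof}
  Fix signs $\mu,\nu$, and let $E$ be the part of the scheme
  $\Gamma\cap\{z_1^{-\mu}=0\}$ which is supported where $z_4^{-\nu}=0$.
  Since $\Gamma$ is a reduced curve, the length of $E$ is the number of
  zeros of $z_1^{-\mu}$ on $C$ above $E$, counted with multiplicity. This
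  is $\deg A_1$ for $\mu=\nu$ and $\deg B_1$ otherwise.

  Near $E$, the coordinates $z_2,z_3,z_5,z_6$ are units. So $M$ and $N$
  are regular there, with determinant one. By \eqref{eq:entries},
  $M_{\mu\nu}$ and $N_{-\mu,-\nu}$ vanish at the points of $E$. Hence the
  entries of $M$ and $N$ in the positions $(\mu,-\nu)$ and $(-\mu,\nu)$
  are units. Taking quotients of the equations \eqref{eq:entries}, we see
  that $z_4^{-\nu}$, $M_{\mu\nu}$ and $N_{-\mu,-\nu}$ are multiples of
  $z_1^{-\mu}$ in the local rings of $\Gamma$. Consequently, $E$ is a
  closed subscheme of $B\times B'$, where $B$ and $B'$ are the schemes of
  Lemma~\ref{lem:quad} for $M_{\mu\nu}$ and $N_{-\mu,-\nu}$. Moreover,
  \[
    Y'_{\mu,-\nu}/X'_{\mu,-\nu}
      =Y_{\mu,-\nu}/X_{\mu,-\nu}+\ii(\mu s_1-\nu s_4).
  \]
  By Lemma~\ref{lem:quad}, $E$ embeds into both $B$ and $B'$. So its
  length is at most two. If it is two, then $E\cong B\cong B'$, and the
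  roots of the two quadratic polynomials differ by the shift
  $\ii(\mu s_1-\nu s_4)$. Both sums of roots are real, hence
  $\mu s_1=\nu s_4$.
\end{proof}

The type $(2,2)$ would force $s_1=0$. Up to order, every pair has
therefore one of the types
\begin{equation}\label{eq:types}
  (1,0),\qquad(2,0),\qquad(1,1),\qquad(2,1),
\end{equation}
and an entry $2$ in the type of the $i$-th pair implies $|s_i|=|s_{i+3}|$.
In particular $k_i\le3$.

\begin{rem}
  The equality $|\ord z_1|=|\ord z_4|$ also holds on curves with frozen
  joints. So if a joint is frozen, then the opposite joint is frozen too,
  and we are left with a chain of at most four joints. These are covered
  by \cite{delassus}.
\end{rem}

\section{The genus}\label{sec:genus}

By \eqref{eq:div}, the divisor class
\[
  \eta_i=[A_i-\bar A_i]=[B_i-\bar B_i]
\]
satisfies $2\eta_i=0$. Multiplying the primal part of \eqref{eq:closure}
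by $w_1\cdots w_6$ gives
\[
  \prod_{i=1}^6\begin{pmatrix}z_i&0\\0&1\end{pmatrix}g_i
  =\pm w_1\cdots w_6\begin{pmatrix}1&0\\0&1\end{pmatrix}.
\]
Thus $w_1\cdots w_6$ is a rational function on $C$. Its divisor is
$\sum_{i=1}^3(A_i-\bar A_i)$, and so
\begin{equation}\label{eq:eta}
  \eta_1+\eta_2+\eta_3=0 .
\end{equation}

\begin{prop}\label{prop:genus}
  If $g\ge2$, then $g=2$ and all three pairs have type $(2,1)$, up to
  order. If $g=1$, then, after renumbering and reorienting, either all
  pairs have type $(2,0)$, or the first pair has type $(2,0)$, the others
  have type $(1,1)$ or $(2,1)$, and $\eta_2=\eta_3\ne0$.
\end{prop}

\begin{proof}
  Let $g\ge1$. Then the type $(1,0)$ does not occur. The type $(2,0)$
  gives $\eta_i=0$. The other two types give
  $\eta_i=[P_i-\bar P_i]\ne0$ for a point $P_i$. Let $r$ be the number of
  nonzero classes $\eta_i$.

  Let $g=1$. The classes $[P-\bar P]$, $P\in C$, form a connected set,
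  which contains $0$ because $C$ has a real point. They lie in the
  identity component of the group $\{x:\bar x=-x\}$. This component is a
  circle and has only one element of order two. So all nonzero $\eta_i$
  are equal, and \eqref{eq:eta} gives $r=0$ or $r=2$.

  Let $g\ge2$. Any two functions of degree two on $C$ are related by a
  Möbius transformation. Since the $z_i$ generate the function field, this
  excludes $r=0$. It also excludes the type $(1,1)$, for which $z_i$ takes
  the same value at $A_i$ and $B_i$ while $z_{i+3}$ does not. The relation
  $2P_i\sim2\bar P_i$ shows that $C$ is hyperelliptic and that the
  $P_i,\bar P_i$ are $2r$ distinct Weierstrass points. By \eqref{eq:eta},
  their sum is equivalent to $r$ times the hyperelliptic class. For a
  nonempty set of Weierstrass points, this happens only if it consists of
  all $2g+2$ of them. Hence $g=2$ and $r=3$.
\end{proof}

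\section{Rational motions and factorization}\label{sec:rational}

\begin{prop}\label{prop:rational}
  If $g=0$, then there is a monic motion polynomial of degree
  $k_1+k_2+k_3$ with two factorizations into linear rotation polynomials,
  \[
    R_1R_2R_3=R_6R_5R_4 ,
  \]
  where $R_i$ is a product of $k_i$ factors with the $i$-th axis as common
  axis. They parametrize the given motion.
\end{prop}

\begin{proof}
  Choose a real parameter $t$ on $C$, and take $t=\infty$ as the initial
  configuration. Since $\bar z_i=z_i^{-1}$, we have
  $z_i(t)/z_i(\infty)=\prod_j(t-t_{ij})/(t-\bar t_{ij})$ with $k_i$
  non-real numbers $t_{ij}$. Up to a scalar, $Z_i(t)Z_i(\infty)^{-1}$ is
  the product of the rotation polynomials $t-\langle t_{ij},0\rangle$.
  Transport this product to the initial position of axis $i$. This gives
  $R_i$ for $i\le3$, and its quaternion conjugate gives $R_i$ for $i\ge4$.
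  By \eqref{eq:closure}, the monic polynomials $R_1R_2R_3$ and $R_6R_5R_4$
  differ by a scalar factor. By \eqref{eq:div} they have the same norm, so
  they are equal.
\end{proof}

Conversely, two such factorizations always give a mobile chain. This is
the construction of \cite{hss}.

\begin{example}
  Let $k_2=k_3=1$. Then $M$ and $N$ are quadratic motion polynomials. Let
  $A,B\in\C[t]$ have the zero divisors $A_1,B_1$. By \eqref{eq:entries},
  up to constant diagonal factors,
  \[
    M=\langle\bar An,\bar Bm\rangle,\qquad N=\langle An,Bm\rangle,
    \qquad n,m\in\DC[t].
  \]
  Conversely, choose $A,B,n,m$ such that $M$ is a quadratic motion
  polynomial whose norm has two distinct irreducible factors. Then $N$ has
  the same norm, and factoring $M$ and $N$ closes a 6R-chain. The types
  $(1,0)$, $(1,1)$ and $(2,1)$ lead to motion polynomials of degree three,
  four and five.
\end{example}

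\section{Elliptic motions}\label{sec:elliptic}

\subsection{Two constructions}

Both constructions produce motions $M$ and $N$ of two open 2R-chains,
defined on a common curve, such that
\begin{equation}\label{eq:glue}
  N=W(w)\,M\,W(w)
\end{equation}
for a function $w$ of modulus one on the real points. The two rotations
$W(w)$ then close the loop to a chain with six revolute joints. For
special data this chain may have zero offsets or parallel axes.

\begin{constr}\label{con:A}
  Choose a real number $\kappa>2$, a dual number $\varphi\in\D$, and real
  linear forms $l,l'$ in two variables $T_1,T_2$. Put
  \[
    Q=\kappa T_1T_2-T_1^2-T_2^2,\qquad
    m=T_1\exp(\ii\varphi)+T_2\exp(-\ii\varphi).
  \]
  Assume that the conics $t^2=Q-l^2$ and $t'^2=Q-l'^2$ are smooth, and
  that both right-hand sides are positive for some real $(T_1,T_2)$. On
  the curve in $\PS^3$ defined by these two equations, let
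  \[
    M=\frac{\langle l+\ii t,\,m\rangle}{\sqrt{\kappa+2\cos2\varphi}},\qquad
    N=\frac{\langle l'+\ii t',\,m\rangle}{\sqrt{\kappa+2\cos2\varphi}} .
  \]
\end{constr}

Both norms equal $T_1T_2$. Thus $M$ is a quadratic motion polynomial on
the first conic, and its norm has two distinct irreducible factors. By
\cite{hss} it is the motion of a 2R-chain, in two ways. The same holds for
$N$ on the second conic. Equation \eqref{eq:glue} holds with
$w^2=(l'+\ii t')/(l+\ii t)$.

\begin{constr}\label{con:B}
  Write $\R^4=E_1\oplus E_2$ with two planes $E_1,E_2$. Let
  $\omega_0,\omega_1$ be coordinates on $E_1$, and let $u,v$ be nonzero
  real linear forms on $E_2$, possibly proportional. Choose $U\in\C$ with
  $\re U\ne0$ and $\im U\ne0$, units $\rho,\delta\in\D$, and a linear form
  $m\colon\R^4\to\DC$. Put
  \[
    n=\omega_1+\ii\delta U\omega_0-\ii\delta u-Uv,
  \]
  define $n'$ in the same way with $\bar U$ in place of $U$, and let
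  \[
    M=\langle\rho n,m\rangle,\qquad N=\langle\rho n',m\rangle .
  \]
  For the quadratic form $F=\det M=F^0+\eps F^1$ we require:
  \begin{enumerate}
  \item[(B1)] $F^0$ is positive definite, and $E_1,E_2$ are orthogonal
    with respect to $F$.
  \item[(B2)] The eigenvalues of $F^1$ relative to $F^0$ are the same on
    $E_1$ and on $E_2$.
  \item[(B3)] The quadrics $F^1=0$ and $\omega_0\omega_1=uv$ meet
    transversally in a curve with real points.
  \end{enumerate}
\end{constr}

\begin{prop}\label{prop:B}
  On the elliptic curve in \textup{(B3)}, both $M$ and $N$ are motions of
  2R-chains, and \eqref{eq:glue} holds.
\end{prop}

\begin{proof}
  On the curve, $\omega_0n=(u-U\omega_0)(v-\ii\delta\omega_0)$. So
  \eqref{eq:glue} holds with $w^2=(u-\bar U\omega_0)/(u-U\omega_0)$.

  We show that $F'=\det N$ also satisfies (B1)--(B3). Expanding gives
  \[
    F'=F+\Delta\,(\omega_0\omega_1-uv),\qquad \Delta=4\rho^2\delta\im U .
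  \]
  This proves (B3) and the orthogonality of $E_1,E_2$ for $F'$. Use a
  subscript $j$ for the restriction to $E_j$, and regard $n_j,m_j$ as
  $2\times2$ matrices over $\D$. Complementary minors of an orthogonal
  matrix agree up to sign. Hence (B1) implies
  \begin{equation}\label{eq:minors}
    (\det\rho n_1)^2\det F_2=(\det m_2)^2\det F_1 .
  \end{equation}
  Now $\det n_1=\det n_1'=\pm\delta\re U$ is a unit. So $\det m_2$ is a
  unit, and $F'^0$ is positive definite on both planes. Therefore
  \eqref{eq:minors} holds for $F'$ as well, with the same two minors.

  Write $F(y)=F^0+yF^1$. Condition (B2) says that
  $\det F(y)_1=k\det F(y)_2$ for some real $k$ and all $y$. Consider the
  polynomial $\det F'(y)_1-k\det F'(y)_2$, of formal degree two. By
  \eqref{eq:minors} it has a double zero at $y=0$. It also vanishes at
  $y=-\Delta^0/\Delta^1\in\PS^1\setminus\{0\}$, where $F'(y)=F(y)$. So it
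  is zero, and (B2) holds for $F'$.

  It remains to see that (B1)--(B3) make $M$ a 2R-motion. Write
  $M=X+\eps RX$ with a linear operator $R$ on the quaternions. By (B2),
  the symmetric part of $R$ has two double eigenvalues $f\pm b$. They have
  opposite signs, because a quadric through a smooth quartic with real
  points is indefinite. A symmetric involution with two-dimensional
  eigenspaces has the form $X\mapsto hXh'$ with vectorial unit quaternions
  $h,h'$. The skew part of $R$ has the form $X\mapsto\chi X+X\chi'$ with
  vectorial $\chi,\chi'$. After multiplying $M$ by constant displacements
  on both sides, we may assume $\chi=\chi'=0$ and $h=h'=I$. Then
  $M=X+\eps(fX+bIXI)$. This is the middle matrix in \eqref{eq:linear} for
  $b_2=b$ and $c_2=f/b$, and $F^1=0$ is the quadric $\Sigma$.
\end{proof}

\subsection{Completeness}

Now let $g=1$. We go through the cases of Proposition~\ref{prop:genus}.
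The first one is angle-symmetric, so the next lemma also follows from
\cite{angle}.

\begin{lem}\label{lem:line}
  If all pairs have type $(2,0)$, then the chain is line symmetric.
\end{lem}

\begin{proof}
  The quotients $z_{i+3}/z_i$ are constants of modulus one. Suppose that
  the $x_{\mu\nu}$ are linearly dependent on $C$. Then $z_3$ is a Möbius
  function of $z_2$. By \eqref{eq:entries} and Lemma~\ref{lem:order},
  $z_1=X'_{++}X_{-+}/(X'_{-+}X_{++})$ is also a rational function of
  $z_2$, and $C$ is rational. So the $x_{\mu\nu}$ are independent.

  Write $M_{+-}=\sum m_{\mu\nu}x_{\mu\nu}$. From \eqref{eq:linear} we get
  \[
    \frac{m_{-+}m_{--}}{m_{++}m_{+-}}=-(S_1/C_1)^2(1-4\ii\eps s_2).
  \]
  By \eqref{eq:entries}, the entry $(N^{-1})_{+-}=-N_{+-}$ is a constant
  multiple of $M_{+-}$. For this entry the same quotient is
  $-(S_4/C_4)^2(1-4\ii\eps s_5)$, times a complex number of modulus one.
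  Hence $\alpha_4=\alpha_1$, $a_4=a_1$ and $s_5=s_2$. Cyclic shifts give
  the other equalities.
\end{proof}

From now on we are in the second case, so $z_4/z_1$ is constant. We
multiply $M$ on both sides by constant diagonal dual quaternions such that
the closure equation becomes \eqref{eq:glue} with $w=w_1$. Thus
\[
  N_{+-}=M_{+-},\qquad N_{-+}=M_{-+},\qquad N_{++}=z_1M_{++}.
\]
We remain free to apply the same constant diagonal factors to $M$ and $N$,
and to change the phase of $w_1$.

Let $D_i$ be the sum of the zero and pole divisors of $z_i$. Let $H_i$ be
the real line bundle of degree $k_i$ whose sections are the functions
$w_ih$, with $h$ rational on $C$ and $\dv(w_ih)\ge-\frac12D_i$. It contains
the base point free pencil $V_i$ spanned by $w_i$ and $w_i^{-1}$. Both
parts of each entry of $M$ and $N$ are sections of $H=H_2+H_3$. Put
$V=H^0(H-H_1)$, a space of dimension $k_2+k_3-2$. Then
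\[
  \xi:=w_1M_{++}=w_1^{-1}N_{++}
\]
lies in $V\otimes\DC$, and $\bar\xi=w_1^{-1}M_{--}=w_1N_{--}$.

Let $j\in\{2,3\}$. Where $z_j$ and $z_{j+3}$ are zero or infinite,
Lemma~\ref{lem:rows}(ii) gives
\begin{equation}\label{eq:xi}
  \xi=\lambda\lambda'\bar\xi .
\end{equation}
For $j=2$, for instance, we have
$M_{++}=\lambda M_{-+}=\lambda N_{-+}=\lambda\lambda'N_{--}$. Here
$\lambda\in\{\lambda_0,\lambda_\infty\}$ depends only on the value of
$z_j$, and $\lambda'\in\{\lambda'_0,\lambda'_\infty\}$ only on that of
$z_{j+3}$. These constants and the differences $\lambda_0-\lambda_\infty$,
$\lambda'_0-\lambda'_\infty$ are units. The derivation is also valid on
the schemes of Lemma~\ref{lem:two}. By Lemma~\ref{lem:order}, $\xi^0$ does
not vanish at these points. Since $A_j$ and $B_j$ are both nonzero,
$\xi^0/\bar\xi^0$ takes two different values. So \emph{$\xi^0$ and
$\bar\xi^0$ are linearly independent}.

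\begin{lem}\label{lem:nothree}
  The second and third pairs have type $(1,1)$.
\end{lem}

\begin{proof}
  Suppose that $e\in\{1,2\}$ of them have type $(2,1)$. Then $H-H_1$ has
  degree $2+e$.

  The sections $\xi^0,\xi^1,\bar\xi^0,\bar\xi^1$ are linearly dependent.
  This is clear for $e=1$. For $e=2$ they would otherwise span $V$. Their
  products with $w_1^{\pm1}$ would then span a space of dimension
  $8-h^0(H-2H_1)=6$, by the base point free pencil trick. But these
  products are parts of entries of $M$ and $N$. They lie in the span of
  the six sections $X_{\mu\nu}$, $X'_{++}$, $X'_{--}$, which satisfy the
  relation $Y_{+-}=Y'_{+-}$. This relation is nontrivial because
  $p_{+-}\ne0$.

  The space of relations is stable under conjugation. So there is a
  nontrivial relation
  \[
    \beta\xi^1+\gamma\xi^0=\bar\beta\bar\xi^1+\bar\gamma\bar\xi^0 ,
  \]
  and $\beta\ne0$ since $\xi^0,\bar\xi^0$ are independent. Let the $j$-th
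  pair have type $(2,1)$, and let $E\subset\Gamma$ be the scheme of length
  two below $A_j$. On the line $z_j=0$ of $\Sigma$, the entry $M_{++}$ has
  no zero, so $\xi^1/\xi^0$ is a projective coordinate on this line. By
  Lemma~\ref{lem:two}, it is not constant on $E$. Insert \eqref{eq:xi}
  into the relation, restrict to $E$, and compare the coefficients of
  $\bar\xi^1$. We obtain $\beta(\lambda\lambda')^0=\bar\beta$.

  Therefore $\beta\xi^0-\bar\beta\bar\xi^0$ vanishes on $A_j$, and by
  conjugation on $\bar A_j$. This nonzero section of $H-H_1$ has at least
  $4e>2+e$ zeros, a contradiction.
\end{proof}

Now all $H_i$ have degree two, and $H^0(H)$ has dimension four. With
$\eta=\eta_2=\eta_3$ we have $H_5\cong H_2+\eta$ and $H_6\cong H_3+\eta$.

\begin{lem}\label{lem:A}
  If $H_2\cong H_3$, then the chain is obtained by
  Construction~\ref{con:A}.
\end{lem}

\begin{proof}
  The entries of $X$ span the three-dimensional space $V_2V_3$, which maps
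  $C$ two-to-one onto a conic with coordinate $z_2$. Likewise the entries
  of $X'$ span $V_5V_6$, which gives a conic with coordinate $z_5$. The
  two spaces are different because $H_2\not\cong H_5$. Both contain real
  sections $T_1,T_2$ with the divisors $D_2,D_3$. So their intersection is
  spanned by $T_1,T_2$, and $m=M_{+-}=N_{+-}$ is a linear form in
  $T_1,T_2$.

  Complete $T_1,T_2$ to bases of the two spaces by real sections $t$ and
  $t'$ whose squares are quadratic forms in $T_1,T_2$. This is possible
  because $T_1,T_2$ have no common zero. The norm of $M$ and of $N$ is a
  multiple of $T_1T_2$. As it has no terms linear in $t$ or $t'$, we get
  \[
    M_{++}=\rho(l+\ii t),\qquad N_{++}=\rho'(l'+\ii t'),
  \]
  with units $\rho,\rho'\in\DC$ and linear forms $l,l'$ in $T_1,T_2$ with
  coefficients in $\D$. The quotient $N_{++}/M_{++}=z_1$ is $\eps$-free,
  so
  \[
    \frac{l^1}{l^0+\ii t}=\frac{l'^1}{l'^0+\ii t'}+\text{const}.
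  \]
  This function lies in $\C(z_2)\cap\C(z_5)=\C(T_1/T_2)$. It is therefore
  invariant under $t\mapsto-t$ and under $t'\mapsto-t'$. It follows that
  $l^1=l'^1=0$ and that $\rho'/\rho$ is $\eps$-free.

  Rescale $l',t'$, adjust the constant diagonal factors and the phase of
  $w_1$, and divide $M$ and $N$ by a common dual number. We can then
  assume $\rho=\rho'=1$. The form $Q=l^2+t^2=l'^2+t'^2$ is $\eps$-free,
  and $Q+m\bar m$ is a multiple of $T_1T_2$. Hence the two coefficients of
  $m$ have $\eps$-free moduli. They are units by Lemma~\ref{lem:order}.
  After scaling $T_1,T_2$ and adjusting the phase of $m$, both $m$ and $Q$
  are as in Construction~\ref{con:A}. The inequalities required there
  follow from the existence of real points, for a suitable sign of $T_2$.
  Finally, $z_2$ and $z_3$ have degree one on the first conic, so the
  joints $2,3$ give one of the two factorizations of $M$. The same holds
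  for $N$.
\end{proof}

\begin{lem}\label{lem:B}
  If $H_2\not\cong H_3$, then the chain is obtained by
  Construction~\ref{con:B}.
\end{lem}

\begin{proof}
  The $x_{\mu\nu}$ form a basis of $H^0(H)$ and embed $C$ as a quartic
  curve in $\Sigma$. We take for $\R^4$ the dual of the space of real
  sections. Then $M$ and $N$ are linear maps on $\R^4$.

  \emph{The two planes.} Let $\tau$ be the translation of $C$ by $\eta$.
  It is a real involution. For $j=2,3$ it maps $A_j$ to $\bar A_j$ and
  $B_j$ to $\bar B_j$, so $z_j\circ\tau$ is a constant multiple of
  $z_j^{-1}$. After multiplying $w_2,w_3$ by constant phases, $\tau$ lifts
  to the involution $x_{\mu\nu}\mapsto x_{-\mu,-\nu}=\bar x_{\mu\nu}$ of
  $H^0(H)$. Its eigenspaces are spanned by the real parts and by the
  imaginary parts of $x_{++},x_{+-}$. They define a splitting
  $\R^4=E_1\oplus E_2$. By \eqref{eq:det} we have
  $F=C_2^2|x_{++}|^2+S_2^2|x_{+-}|^2$, which proves (B1) and (B2).

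  \emph{The section $\xi$.} The translation $\tau$ preserves every line
  bundle of degree two and acts as a nontrivial involution on the
  corresponding $\PS^1$. For $V$ we describe this involution, over $\DC$,
  in the coordinate $y=\xi/\bar\xi$. It has an equation
  $\beta_2yy'+\beta_1(y+y')+\beta_0=0$. By \eqref{eq:xi}, this equation is
  satisfied by the two pairs
  \[
    (\lambda_0\lambda_0',\,\lambda_\infty\lambda_\infty'),\qquad
    (\lambda_0\lambda_\infty',\,\lambda_\infty\lambda_0').
  \]
  They have the same product, and their sums differ by the unit
  $(\lambda_0-\lambda_\infty)(\lambda_0'-\lambda_\infty')$. Hence
  $\beta_1=0$, and the involution interchanges $y=0$ and $y=\infty$.

  A real lift of $\tau$ to $V$ therefore satisfies $\tau\xi=\beta\bar\xi$
  for a unit $\beta\in\DC$, and its square is the positive real number
  $\beta\bar\beta$. After rescaling the lift and multiplying $\xi$ by a
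  dual phase, we have $\tau\xi=\bar\xi$. Thus
  $\xi=\rho(\xi_+-\ii\delta\xi_-)$ with real eigenvectors $\xi_\pm\in V$
  for the eigenvalues $\pm1$, and with $\rho,\delta\in\D$. These are units
  because $\xi^0,\bar\xi^0$ are independent.

  \emph{The forms $n$ and $n'$.} The lifts to $H$ and to $H-H_1$ induce a
  real involution of $V_1$. Let $w_\pm$ be real eigenvectors for the
  eigenvalues $\pm1$. Up to a constant, which we absorb, we have
  $w_1^{-1}=w_--Uw_+$ with $\im U\ne0$. Put
  \[
    \omega_1=w_-\xi_+,\qquad\omega_0=w_+\xi_-,\qquad
    u=w_-\xi_-,\qquad v=w_+\xi_+ .
  \]
  Then $M_{++}=\rho n$, $N_{++}=\rho n'$, and $\omega_0\omega_1=uv$ on
  $C$. The sections $\omega_0,\omega_1$ lie in one eigenspace, and $u,v$
  lie in the other. The kernel of $V_1\otimes V\to H^0(H)$ has dimension
  at most one, so one of these two pairs is independent. Changing the sign
  of the lift to $H$ interchanges the pairs. Hence we may assume that
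  $\omega_0,\omega_1$ are coordinates on $E_1$.

  \emph{The condition $\re U\ne0$.} Suppose that $\re U=0$. Then
  $\tau M_{++}=\pm\bar M_{++}$. So the coefficients of $M_{++}$ in the
  basis $x_{\mu\nu}$ have quotients in $\D$. By \eqref{eq:linear}, the
  quotient of the coefficients of $x_{++}$ and $x_{-+}$ is the product of
  a complex number, a unit of $\D$, and $1+2\ii\eps s_2$. This forces
  $s_2=0$, a contradiction.

  \emph{Condition} (B3). Suppose that $b_2=0$. Then $F$ is $\eps$-free.
  The dual bilinear form $(\cdot,\cdot)$ on $H^0(H)$ is $\eps$-free,
  $\tau$-invariant, and positive definite on real sections. Every entry of
  a matrix is isotropic for the form dual to the determinant, so
  $(n,n)=0$. By Lemma~\ref{lem:rows}(i), $n^0$ and $n^1$ span
  $w_1^{-1}V$. Hence $n^0$ is orthogonal to all of $w_1^{-1}V$. In
  particular,
  \[
    0=(w_1^{-1}\xi^0,w_1^{-1}\bar\xi^0)
     =(w_-\xi^0,w_-\bar\xi^0)+U^2\,(w_+\xi^0,w_+\bar\xi^0),
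  \]
  where the two mixed terms cancel by $\tau$-invariance. Both remaining
  products are positive. So $U^2<0$, which contradicts $\re U\ne0$.

  Thus $b_2\ne0$, and $F^1=0$ is the quadric $\Sigma$. The quadric
  $\omega_0\omega_1=uv$ contains the line $M_{++}=0$, so it differs from
  $\Sigma$ by Lemma~\ref{lem:quad}. The smooth quartic $C$ is the complete
  intersection of the two quadrics, and (B3) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
  The bounds on the degrees follow from \eqref{eq:types}. For $g=0$ we
  apply Proposition~\ref{prop:rational}, and for $g\ge2$
  Proposition~\ref{prop:genus}. For $g=1$ we combine
  Proposition~\ref{prop:genus} with Lemmas~\ref{lem:line}--\ref{lem:B}.
  The equalities between offsets come from Lemma~\ref{lem:two}. If
  $|s_i|\ne|s_{i+3}|$ for some $i$, then the chain is not line symmetric
  and (c) is excluded. If this holds for all $i$, then (b) is excluded
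  too. Moreover, no type has an entry $2$, so $k_1+k_2+k_3\le6$.
\end{proof}

\section{New overconstrained 6R-chains}\label{sec:new}

We give Denavit-Hartenberg parameters for chains from both constructions.
These formulas are not used in the proofs above, and mobility can be
checked from them independently. Let primes denote the coefficients in
\eqref{eq:Y} for $N$. Eliminating $X'$ from \eqref{eq:entries} gives four
linear equations for the entries of $X$:
\begin{multline}\label{eq:system}
  \bigl(d_{\mu\nu}-d'_{\mu\nu}+\ii(\mu s_1+\nu s_4)\bigr)X_{\mu\nu}
  +(p_{\mu\nu}-p'_{\mu\nu}z_1^{-\mu})X_{-\mu,\nu}\\
  +(r_{\mu\nu}-r'_{\mu\nu}z_4^{-\nu})X_{\mu,-\nu}
  +(q-q'z_1^{-\mu}z_4^{-\nu})X_{-\mu,-\nu}=0 .
\end{multline}
If $b_2b_5\ne0$, then by \eqref{eq:det} every nonzero quaternion solution
with $\eps$-free $\det M$ is a configuration. In the two examples below,
substitution shows that \eqref{eq:system} has rank at most two whenever
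$z_4=z_1$. For each value of $z_1$, only one binary quadratic equation
remains. The system depends on $f_2$ and $f_5$ only through their
difference, and the remaining freedom can be used to make the roots of
this equation real.

\begin{example}\label{ex:A}
  Choose $\alpha_1,\alpha_3,\alpha_4,\alpha_6$ and three further
  parameters $s,\gamma,\omega$. With
  $c=c_1c_3+\sigma_1\sigma_3\cos\gamma$, put
  \begin{gather*}
    b_1=b_3=0,\qquad b_2=\frac{s\,\sigma_1\sigma_3\sin\gamma}{1-c^2},\qquad
    c_2=c+\omega\,\frac{1-c^2}{\sigma_1\sigma_3},\\
    s_1=s,\qquad s_2=s\,\frac{c\,c_3-c_1}{1-c^2},\qquad
    s_3=s\,\frac{c\,c_1-c_3}{1-c^2}.
  \end{gather*}
  Define the remaining parameters by the same formulas, with all indices
  raised by three and with the same $s,\gamma,\omega$. This
  seven-parameter family comes from Construction~\ref{con:A}. For
  $\sin\gamma=0$ all neighbouring axes meet, and we obtain Bricard's plane
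  symmetric octahedra \cite{bricard97}. One member with a real motion has

  \smallskip
  Distances: $0$, $\frac25$, $0$, $0$, $\frac{2\sqrt3}5$, $0$

  Offsets: $1$, $-\frac{\sqrt2}3$, $-\frac{\sqrt2}3$, $1$, $-\frac25$,
  $-\frac25$

  Angle cosines: $\frac{\sqrt2}2$, $\frac45$, $\frac{\sqrt2}2$, $\frac12$,
  $\frac12$, $\frac12$
\end{example}

\begin{example}\label{ex:B}
  Choose $\alpha_1=\alpha_3$, $\alpha_4=\alpha_6$, $\alpha_2$, and a
  further angle $\gamma$. Put
  \begin{gather*}
    b_2=\frac1{1+c_1^2},\qquad b_5=\frac1{1+c_4^2},\qquad
    b_5(1+c_5)=b_2(1+c_2),\\
    b_1=b_3=\sqrt{b_2b_5}\,c_4\cos\gamma,\qquad
    b_4=b_6=\sqrt{b_2b_5}\,c_1\cos\gamma,\\
    s_1=s_4=-\sin\gamma,\qquad s_2=s_3=b_2c_1\sin\gamma,\qquad
    s_5=s_6=b_5c_4\sin\gamma .
  \end{gather*}
  These chains form a subfamily of Construction~\ref{con:B}. In general
  all their distances and offsets are nonzero, and they are not line
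  symmetric.
\end{example}

Construction~\ref{con:A} couples two Bennett motions. Other couplings of
this kind have a long history; see \cite{dietmaier,seligli} and Nawratil's
Bennett analogues of flexible bipyramids \cite{nawratil}. Special members
of our families may occur there. The proof of Theorem~\ref{thm:main} does
not depend on any list of known chains.

\section{Conclusion}

For closed 6R-chains with nonzero offsets, the factorization of motion
polynomials accounts for every motion unless two opposite offsets agree up
to sign. When they do agree, elliptic motions become possible, and we have
determined all of them.

Three tasks remain. The first is to decide whether case (c) of
Theorem~\ref{thm:main} occurs. The second is to turn the finitely many
factorization patterns of case (a) into explicit families. If all opposite
offsets differ in absolute value, only the degree triples $(1,2,2)$ and
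$(2,2,2)$ are left after Section~\ref{sec:rational}. The third is to allow
zero offsets, where neither Lemma~\ref{lem:rows} nor the exclusion of the
type $(2,2)$ is available.

\begin{thebibliography}{99}

\bibitem{bricard97} R.~Bricard, Mémoire sur la théorie de l'octaèdre
  articulé, J. Math. Pures Appl. (5) 3 (1897), 113--148.

\bibitem{bricard27} R.~Bricard, Leçons de cinématique, Tome II,
  Gauthier-Villars, Paris, 1927.

\bibitem{delassus} E.~Delassus, Les chaînes articulées fermées et
  déformables à quatre membres, Bull. Sci. Math. (2) 46 (1922), 283--304.

\bibitem{dietmaier} P.~Dietmaier, Einfach übergeschlossene Mechanismen mit
  Drehgelenken, Habilitation thesis, TU Graz, 1995.

\bibitem{gls} T.~Duarte Guerreiro, Z.~Li, J.~Schicho, Classification of
  higher mobility closed-loop linkages, arXiv:2103.04799.

\bibitem{bonds2} G.~Hegedüs, Z.~Li, J.~Schicho, H.-P.~Schröcker, The
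  theory of bonds II: Closed 6R linkages with maximal genus,
  arXiv:1309.6558.

\bibitem{hss} G.~Hegedüs, J.~Schicho, H.-P.~Schröcker, Factorization of
  rational curves in the Study quadric and revolute linkages,
  arXiv:1202.0139.

\bibitem{bonds} G.~Hegedüs, J.~Schicho, H.-P.~Schröcker, The theory of
  bonds: A new method for the analysis of linkages, arXiv:1206.4020.

\bibitem{huczala} D.~Huczala et al., Flexible-body modeling, kinematic
  identification, and assembly accuracy of overconstrained spatial
  linkages, arXiv:2609.17627.

\bibitem{hps} M.~Husty, M.~Pfurner, H.-P.~Schröcker, A new and efficient
  algorithm for the inverse kinematics of a general serial 6R manipulator,
  Mech. Mach. Theory 42 (2007), 66--81.

\bibitem{karger} A.~Karger, Classification of 5R closed kinematic chains
  with self mobility, Mech. Mach. Theory 33 (1998), 213--222.

\bibitem{angle} Z.~Li, J.~Schicho, Classification of angle-symmetric 6R
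  linkages, Mech. Mach. Theory 70 (2013), 372--379.

\bibitem{quad} Z.~Li, J.~Schicho, A technique for deriving equational
  conditions on the Denavit-Hartenberg parameters of 6R linkages that are
  necessary for movability, arXiv:1402.5761.

\bibitem{survey} Z.~Li, J.~Schicho, H.-P.~Schröcker, A survey on the
  theory of bonds, arXiv:1808.03138.

\bibitem{nawratil} G.~Nawratil, Flexible arrangement of two Bennett tubes,
  preprint, 2025.

\bibitem{seligli} J.~M.~Selig, Z.~Li, Double Bennett mechanisms with
  assembly modes of different dimensions, Proc. International Conference
  on Reconfigurable Mechanisms and Robots, 2018.

\end{thebibliography}

\end{document}
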